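\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\uh}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Ramsey-like theorems and hyperimmunities\\ in all arities and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Ramsey-like theorem asserts that each coloring of $[\N]^r$ has an infinite set on which some prescribed finite patterns do not occur. Mimouni and Patey determined, for one pattern, two colors and $r=2$, when such a theorem preserves hyperimmunities of dimension 1 or 2. We solve this problem for every arity, every finite number of colors, every set of patterns, every dimension $d$ and every number $k\le\omega$ of hyperimmunities. Preservation holds exactly when no forbidden pattern can be read off a labeled $(d+1)$-ary tree. We deduce exact thresholds for thin set theorems, and an infinite strictly decreasing sequence of Ramsey-like theorems below the Erd\H{o}s--Moser theorem. We also show that the Erd\H{o}s--Moser theorem implies the avoidance of a pattern only if the pattern is not transitive.
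\end{abstract}

\section{Introduction}

A standard way to separate two consequences of Ramsey's theorem in reverse mathematics is to find a form of hyperimmunity that only one of them preserves. For instance, the Erd\H{o}s--Moser theorem preserves countably many hyperimmunities, while Ramsey's theorem for pairs does not preserve two~\cite{LST,Pit}. Mimouni and Patey~\cite{MP} turned this method into combinatorial criteria. For statements forbidding one pattern in 2-colorings of pairs, they characterized preservation of $\omega$ hyperimmunities, of one 2-dimensional hyperimmunity, and of $\omega$ 2-dimensional hyperimmunities, each by its own condition on sub-patterns.

In this article, we prove a single characterization with no restriction on the parameters. It comes from a canonical form to which every coloring can be reduced while preserving the given hyperimmunities.

\subsection{Ramsey-like theorems}

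A \emph{pattern} of arity $r$ with $c$ colors is a map $p:[\ell]^r\to c$, where the \emph{size} $|p|=\ell$ is identified with $\{0,\dots,\ell-1\}$. A set $\{x_0<\dots<x_{\ell-1}\}$ \emph{realizes} $p$ for a coloring $f$ if $f(\{x_j:j\in s\})=p(s)$ for all $s\in[\ell]^r$. The \emph{sub-patterns} of $p$ are the patterns realized for the coloring $p$ itself.

Given a set $W$ of patterns, $\RT^r_c(W)$ is the problem whose instances are the colorings $f:[\N]^r\to c$, and whose solutions are the infinite sets in which no member of $W$ is realized. We write $\RT^r_c(p)$ when $W=\{p\}$.

A 2-coloring of pairs is \emph{transitive} if, for $x<y<z$, $f(x,y)=f(y,z)$ implies $f(x,z)=f(x,y)$. Transitive colorings code linear orders, so transitive patterns are permutations. The Erd\H{o}s--Moser theorem ($\EM$) asks for an infinite set on which a given 2-coloring of pairs is transitive.

\subsection{Preservation of hyperimmunities}

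We write $E<F$ if all elements of $E$ are below all elements of $F$, and $E_0<\dots<E_d$ if $E_j<E_l$ whenever $j<l$. Empty sets are allowed. Fix $d\ge1$ and $1\le k\le\omega$.

\begin{definition}
An \emph{index} is a sequence $\vec m=(m_0,\dots,m_l)$ of integers with $0\le l<d$. An \emph{array} maps each index $\vec m$ to a finite set $E(\vec m)>m_l$. A \emph{$d$-family} is a set $\Hc$ of $d$-tuples of finite sets, closed under taking subsets in each coordinate. The array $E$ \emph{meets} $\Hc$ at $(m_0,\dots,m_{d-1})$ if
\[
\big(E(m_0),\,E(m_0,m_1),\,\dots,\,E(m_0,\dots,m_{d-1})\big)\in\Hc .
\]
The family $\Hc$ is \emph{$Z$-hyperimmune} if every $Z$-computable array meets it.

A problem \emph{preserves $k$ $d$-dimensional hyperimmunities} if, for all $Z$ and all $Z$-hyperimmune $d$-families $\Hc_i$ ($i<k$), each $Z$-computable instance has a solution $H$ such that every $\Hc_i$ is $Z\oplus H$-hyperimmune.
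\end{definition}

For $d=2$ this is the notion used in~\cite{LP,MP}. For $d=1$ it is the usual preservation of $k$ hyperimmune functions. Indeed, a nondecreasing function $h$ is hyperimmune relative to the same oracles as the family of finite sets $E$ that are empty or satisfy $\max E\le h(\min E)$. Conversely, a nonempty 1-family $\Hc$ is hyperimmune relative to the same oracles as $m\mapsto\sup\{b:(m,b]\in\Hc\}$, unless one of these suprema is infinite, in which case $\Hc$ is hyperimmune relative to every oracle.

If $\mathsf P$ has one of these preservation properties and $\mathsf Q$ does not, then some $\omega$-model of $\mathsf{RCA}_0$ satisfies $\mathsf P$ but not $\mathsf Q$~\cite[Section 3.4]{Pth}.

\subsection{Separable patterns}

A \emph{$(d,k)$-shape} is either a single leaf $\bullet$ or a tree $i(T_0,\dots,T_d)$ whose root has a label $i<k$ and $d+1$ \emph{slots}. Each $T_l$ is a shape or $\emptyset$, and at least two of them are shapes. We extend the notation by letting $i(T_0,\dots,T_d)$ stand for $T_l$ if $T_l$ is the only nonempty entry, and for $\emptyset$ if there is none.

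The $|T|$ leaves of a shape $T$ are numbered from left to right, starting at 0. A node is identified with the interval of leaves below it. For a set $s$ of leaves, the \emph{restriction} $T\uh s$ is obtained by replacing the other leaves with $\emptyset$ and simplifying by the convention above. Two leaves $x<x'$ are \emph{twins} if $\{x,x'\}$ is a node, and every node containing two leaves to the right of $x'$ also contains $x$.

\begin{definition}
A pattern $p$ of arity $r$ is \emph{$(d,k)$-separable} if some $(d,k)$-shape $T$ with $|p|$ leaves has the following property.
\begin{itemize}
\item If $k<\omega$: the color $p(s)$ depends only on the shape $T\uh s$.
\item If $k=\omega$: we have $p(u\setminus\{x\})=p(u\setminus\{x'\})$ whenever $|u|=r+1$ and $x,x'$ are twins in $T\uh u$.
\end{itemize}
\end{definition}

\begin{maintheorem}\label{main}
Let $r\ge2$, let $c,d\ge1$ and $1\le k\le\omega$, and let $W$ be any set of patterns of arity $r$ with $c$ colors. Then $\RT^r_c(W)$ preserves $k$ $d$-dimensional hyperimmunities if and only if no pattern in $W$ is $(d,k)$-separable.
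\end{maintheorem}

Two clauses are needed in the definition: some $\RT^3_2(p)$ preserves $k$ hyperimmunities for all finite $k$, but not for $k=\omega$ (Example~\ref{ex}).

For pairs, the criterion can be stated without trees. A \emph{module} of a pattern is an interval $M$ of vertices such that each vertex outside $M$ has the same color with all vertices of $M$. A pattern of size at least 2 is \emph{prime} if it has no proper module with two or more elements.

\begin{corollary}\label{pairs}
For $k<\omega$, $\RT^2_c(p)$ fails to preserve $k$ $d$-dimensional hyperimmunities if and only if there are $k$ patterns of size $d+1$ such that every prime sub-pattern of $p$ is a sub-pattern of one of them. It preserves $\omega$ $d$-dimensional hyperimmunities if and only if $p$ has a prime sub-pattern of size at least $d+2$.
\end{corollary}

It follows that there is no weakest statement $\RT^2_2(p)$ (Corollary~\ref{chain}). We also obtain exact thresholds for the thin set theorem $\RT^r_{<\infty,\ell}$, which asks for an infinite set on which a given finite coloring of $[\N]^r$ takes at most $\ell$ values.

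\begin{corollary}\label{thin}
For $k<\omega$, $\RT^r_{<\infty,\ell}$ preserves $k$ $d$-dimensional hyperimmunities if and only if $\ell$ is at least the number of $(d,k)$-shapes with $r$ leaves. For $d=1$, this number is $k^{r-1}\frac1r\binom{2r-2}{r-1}$.
\end{corollary}

Le Hou\'erou and Patey~\cite{LHP} observed that $\EM+\RT^2_2(1302)$ implies $\RT^2_2(p)$ for every $p$ other than a separable permutation. Our second main theorem shows that $\RT^2_2(1302)$ cannot be omitted there.

\begin{maintheorem}\label{mainEM}
$\EM$ implies $\RT^2_2(p)$ over $\omega$-models if and only if $p$ is not transitive.
\end{maintheorem}

\subsection{Earlier work}

The case of Main Theorem~\ref{main} with $r=c=2$, one pattern and $d\le2$ is due to Mimouni and Patey~\cite{MP}. The patterns arising there for $(d,k)=(1,\omega)$ are the separable permutations~\cite{LHP}, whence our terminology.

For $d=k=1$, preservation is equivalent to cone avoidance~\cite{DGHPT}. Patey~\cite{Pmod} characterized that property in every arity, building on the Catalan thresholds of Cholak and Patey~\cite{CP}. His canonical form, in which colors depend only on sparsity with respect to a modulus, is the model for our Theorem~\ref{canon}. Corollary~\ref{thin} was known for $d=k=1$, and for $d=1$, $r=2$~\cite{Pit}. For $d=2$ and $k=1$, Liu and Patey~\cite{LP} proved preservation for sufficiently large~$\ell$.

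We use disjunctive Mathias forcing as in~\cite{SS,CJS}, and we turn functionals into arrays by compactness as in~\cite{LP,MP}. The new ingredient is a generic tree, added to the oracle beforehand, which lets the induction on the arity go through.

Two limits should be noted. Our counterexamples to preservation are computable from an oracle $Z$, as the definition allows, whereas those of~\cite{MP} are computable. Also, we do not settle the conjecture of~\cite[Section 5]{MP} that $\RT^2_2(p)$ implies $\EM$ over $\omega$-models whenever it fails to preserve one 2-dimensional hyperimmunity.

\subsection{Organization of the paper}

Section~\ref{s2} constructs the generic tree. Sections~\ref{s3} and~\ref{s4} prove the two directions of Main Theorem~\ref{main}, and Section~\ref{s5} derives its consequences. Section~\ref{s6} proves Main Theorem~\ref{mainEM}.

\section{Scaffolds}\label{s2}

In Sections~\ref{s2}--\ref{s4}, $d$ and $k$ are fixed and ``shape'' means $(d,k)$-shape.

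\begin{definition}
A \emph{scaffold} $S$ assigns to each nonempty finite set $s\subseteq\N$ a shape $S(s)$ with $|s|$ leaves, identified in order with the elements of $s$, so that $S(s')=S(s)\uh s'$ for $s'\subseteq s$. We put $S(\emptyset)=\emptyset$.

Finite sets $E_0<\dots<E_d$ form an \emph{$i$-split} if
\[
S(E_0\cup\dots\cup E_d)=i(S(E_0),\dots,S(E_d)).
\]
Given $d$-families $\Hc_i$ ($i<k$), let $\Hc_i^S$ consist of those $(E_0,\dots,E_{d-1})\in\Hc_i$ for which there is a $b$ such that $(E_0,\dots,E_d)$ is an $i$-split for every finite $E_d>b$.
\end{definition}

Taking subsets in an $i$-split gives an $i$-split, so $\Hc_i^S$ is a $d$-family.

\begin{proposition}\label{scaffold}
If the families $\Hc_i$ ($i<k$) are $Z$-hyperimmune, there is a scaffold $S$ such that all the $\Hc_i^S$ are $Z\oplus S$-hyperimmune.
\end{proposition}

\begin{proof}
Let $T*U$ be the shape $T$ with its last leaf replaced by the shape $U$. We call it an \emph{extension} of $T$. Its restriction to the first $|T|$ leaves is $T$, so an infinite sequence of proper extensions defines a scaffold. We say that a functional $\Phi$ \emph{converges on $\vec m$ with oracle $T$} if its computation from $Z\oplus S$ only asks about subsets of $[0,|T|)$, answered according to $T$, and outputs a subset of $(m_l,|T|)$.

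Given $T$, $i<k$ and $\Phi$, it suffices to find an extension of $T$ which ensures that $\Phi^{Z\oplus S}$ is not an array, or that it meets $\Hc_i^S$. If there are an extension $T'$ and an index on which $\Phi$ converges with no extension of $T'$, we take $T'$. Assume there are none.

We attach to each index $\vec m=(m_0,\dots,m_l)$ a number $m'_l$ and a shape $U_l$. Let $m'_j,U_j$ ($j<l$) be those attached to its proper initial segments. Put $m'_l=\max(m_l,|T|-1+\sum_{j<l}|U_j|)$, and search for $U_l$ such that $\Phi$ converges on $(m'_0,\dots,m'_l)$ with oracle
\[
T_l=T*i(U_0,\dots,U_l,\emptyset,\dots,\emptyset).
\]
The search succeeds, because as $U_l$ varies, $T_l$ ranges over all extensions of the shape obtained for $U_l=\bullet$. Let $E(\vec m)$ be the output. By the choice of $m'_l$, it consists of leaves of $U_l$.

The array $E$ is $Z$-computable, so it meets $\Hc_i$ at some $(m_0,\dots,m_{d-1})$. Take the extension $T'=T*i(U_0,\dots,U_{d-1},\bullet)$. Each $T_l$ is the restriction of $T'$ to an initial segment, so the $d$ computations persist. Every further extension has the form $T*i(U_0,\dots,U_{d-1},U)$. Hence the $d$ outputs form an $i$-split with every finite set beyond the leaves of $U_{d-1}$, and $\Phi^{Z\oplus S}$ meets $\Hc_i^S$ at $(m'_0,\dots,m'_{d-1})$.
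\end{proof}

From now on, fix a scaffold $S$ and families $\Hc_i$. An oracle $A$ is \emph{weak} if $S\le_T A$ and every $\Hc_i^S$ is $A$-hyperimmune.

\begin{lemma}\label{basis}
If $A$ is weak, every nonempty $\Pi^0_1(A)$ class in Cantor space has a member $g$ such that $A\oplus g$ is weak.
\end{lemma}

\begin{proof}
By the hyperimmune-free basis theorem~\cite{JS}, there is a member $g$ such that each $A\oplus g$-computable function is dominated by an $A$-computable one. For every $A\oplus g$-computable array $E$, there is then an $A$-computable $b$ with $E(\vec m)\subseteq(m_l,b(\vec m)]$. These intervals form an $A$-computable array, and $E$ meets every family that this array meets.
\end{proof}

\section{Canonical sets}\label{s3}

\begin{definition}
A coloring $f$ of $r$-sets is \emph{canonical} on $H$ if the following holds.
\begin{itemize}
\item If $k<\omega$: for $s\in[H]^r$, $f(s)$ depends only on $S(s)$.
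\item If $k=\omega$: we have $f(u\setminus\{x\})=f(u\setminus\{x'\})$ whenever $u\in[H]^{r+1}$ and $x,x'$ are twins in $S(u)$.
\end{itemize}
\end{definition}

Every pattern realized in such a set $H$ is $(d,k)$-separable. For $r=1$, canonical means constant in both cases. This section proves the following theorem.

\begin{theorem}\label{canon}
Let $A$ be weak, let $X\le_T A$ be infinite, and let $f:[X]^r\to c$ be $A$-computable. Then $f$ is canonical on some infinite $H\subseteq X$ such that $A\oplus H$ is weak.
\end{theorem}

We argue by induction on $r$. For $r=1$, take an infinite color class. Now fix $r\ge2$ and $A,X,f$, and assume the theorem for smaller arities.

A \emph{system} on a set is a finite coloring of its nonempty subsets of size less than $r$. It is \emph{canonical} if it is canonical in each arity. Applying the induction hypothesis $r-1$ times, we see that the theorem holds for systems.

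We first show how to glue canonical sets along a split. Let $B_0<\dots<B_d$ be subsets of $X$, with $B_0,\dots,B_{d-1}$ finite, such that $(B_0,\dots,B_{d-1},E)$ is an $i$-split for every finite $E\subseteq B_d$. Write $B_{<l}=B_0\cup\dots\cup B_{l-1}$.

The \emph{profile} of a finite set $b\subseteq B_{<d+1}$ is $\operatorname{pr}(b)=(S(b\cap B_j))_{j\le d}$. If $k<\omega$, every such $b$ is called \emph{admissible}. If $k=\omega$, $b$ is \emph{admissible} when it has at most one element in each $B_j$. In both cases, the admissible sets of size at most $r$ have finitely many profiles.

Given sets $C_j\subseteq B_j$ for $l<j\le d$, define a system $g_l$ on $B_l$ by
\[
g_l(s)=\{(a,\operatorname{pr}(b),f(a\cup s\cup b))\},
\]
where $a$ ranges over subsets of $B_{<l}$ and $b$ over admissible subsets of $C_{l+1}\cup\dots\cup C_d$, subject to $|a\cup s\cup b|=r$. The number of possible values of $g_l$ is at most $N(|B_{<l}|)$, for a computable function $N$ depending only on $r,c,d,k$. The system $g_d$ is the restriction to $B_d$ of an $A$-computable one.

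\begin{lemma}\label{glue}
Suppose that $C_l\subseteq B_l$ and that $g_l$ is canonical on $C_l$, for each $l\le d$. Call a finite subset of $C_0\cup\dots\cup C_d$ \emph{crossing} if it is not contained in a single $C_l$.
\begin{enumerate}
\item[(a)] If $k<\omega$, the shape of a crossing $r$-set has root label $i$, and it determines the color of the set.
\item[(b)] If $k=\omega$, then $f(u\setminus\{x\})=f(u\setminus\{x'\})$ whenever $u$ is a crossing $(r+1)$-set and $x,x'$ are twins in $S(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the following claim by downward induction on $l\le d+1$.
\begin{quote}
Let $a\subseteq B_{<l}$, and let $b,b'\subseteq\bigcup_{j\ge l}C_j$ be admissible sets with the same profile. If $|a|+|b|=r$ and $b$ has fewer than $r$ elements in each $C_j$, then $f(a\cup b)=f(a\cup b')$.
\end{quote}
For $l=d+1$, both $b$ and $b'$ are empty. For $l\le d$, write $b=s\cup b_1$ and $b'=s'\cup b'_1$, where $s=b\cap C_l$ and $s'=b'\cap C_l$. If $s$ is empty, so is $s'$, and the claim for $l+1$ applies. Otherwise $g_l(s)=g_l(s')$, because $S(s)=S(s')$ when $k<\omega$, and $s,s'$ are singletons when $k=\omega$. Hence
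\[
f(a\cup s\cup b_1)=f(a\cup s'\cup b''_1)
\]
for some admissible $b''_1\subseteq\bigcup_{j>l}C_j$ with the profile of $b_1$. By the claim for $l+1$, applied with $a\cup s'$ in place of $a$, the right side equals $f(a\cup s'\cup b'_1)$. This proves the claim.

For (a), a crossing set $b$ has shape $i(S(b\cap B_0),\dots,S(b\cap B_d))$ with at least two nonempty slots. Its shape therefore determines its profile, and we apply the claim with $l=0$.

For (b), the node $\{x,x'\}$ is not the root of $S(u)$, since $|u|\ge3$. So it lies in some $C_l$. Write $u=a\cup v\cup b$ with $v=u\cap C_l$ and $a<v<b$. Two elements of $b$ in the same $C_j$ would lie in a node not containing $x$, so $b$ is admissible. The leaves $x,x'$ are twins in $S(v)$, and $|v|\le r$. Hence $g_l(s)=g_l(s')$ for $s=v\setminus\{x\}$ and $s'=v\setminus\{x'\}$. As above, the claim for $l+1$ gives $f(a\cup s\cup b)=f(a\cup s'\cup b)$.
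\end{proof}

We now define the notion of forcing. It has finitely many \emph{sides}.
\begin{itemize}
\item If $k<\omega$, a side is a map $\chi$ from the shapes with $r$ leaves to $c$. A finite set $F\subseteq X$ is \emph{$\chi$-good} if $f(s)=\chi(S(s))$ for all $s\in[F]^r$.
\item If $k=\omega$, there is one side $\chi$. A finite set $F\subseteq X$ is \emph{$\chi$-good} if $f$ is canonical on it.
\end{itemize}
Goodness is $A$-decidable and passes to subsets. The empty set and singletons are good.

\begin{definition}\label{cond}
A finite set $F$ \emph{$\chi$-fits} a set $C>F$ if $F\cup\rho$ is $\chi$-good for every $\chi$-good $\rho\subseteq C$. A \emph{reservoir} is an infinite $Y\subseteq X$ such that $A\oplus Y$ is weak. A \emph{$\chi$-condition} is a pair $(\sigma,Y)$ in which $Y$ is a reservoir and $\sigma$ $\chi$-fits $Y$. An \emph{extension} of it is a $\chi$-condition $(\sigma\cup F,Y')$ with $F\cup Y'\subseteq Y$.
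\end{definition}

Note that if $F\subseteq Y$ $\chi$-fits a reservoir $Y'\subseteq Y$, then $(\sigma\cup F,Y')$ is an extension of $(\sigma,Y)$.

An \emph{operator} is an $A$-computable map $\Phi$ which, given a finite set $F$ and an index $\vec m$, returns either $\uparrow$ or a set $\Phi^F(\vec m)\subseteq(m_l,\max F]$. In the second case we write $\Phi^F(\vec m)\downarrow$, and we require that the value persist under end-extensions of $F$. We also require $\Phi^\emptyset(\vec m)\uparrow$. For infinite $H$, let $\Phi^H$ be the limit over the initial segments of $H$. Running a Turing functional for $\max F$ steps shows that every $A\oplus H$-computable array is $\Phi^H$ for some operator.

\begin{definition}
A \emph{requirement} is a pair $(i,\Phi)$, where $i<k$ and $\Phi$ is an operator. A $\chi$-condition $(\sigma,Y)$ \emph{satisfies} it if one of the following holds.
\begin{enumerate}
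\item[(1)] For some $(m_0,\dots,m_{d-1})$, the values $\Phi^\sigma(m_0,\dots,m_l)$, $l<d$, are defined and form a member of $\Hc_i^S$.
\item[(2)] For some index $\vec m$, we have $\Phi^{\sigma\cup\rho}(\vec m)\uparrow$ for all $\chi$-good $\rho\subseteq Y$.
\end{enumerate}
\end{definition}

The next lemma says that progress is always possible on at least one side.

\begin{lemma}\label{diag}
Let $Y$ be a reservoir. For each side $\chi$, let $(\sigma_\chi,Y)$ be a $\chi$-condition and $(i_\chi,\Phi_\chi)$ a requirement. Then, for some $\chi$, an extension of $(\sigma_\chi,Y)$ satisfies $(i_\chi,\Phi_\chi)$.
\end{lemma}

\begin{proof}
Suppose not.

\smallskip\noindent\textbf{Choice of a label.}
We find $i<k$ such that $\Sigma=\{\chi:i_\chi=i\}$ has the following property.
\begin{quote}
$(*)$ If $C_0,\dots,C_d$ satisfy the hypotheses of Lemma~\ref{glue} for the label $i$, then for some $\chi\in\Sigma$, every union of $\chi$-good sets $\rho_l\subseteq C_l$ ($l\le d$) is $\chi$-good.
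\end{quote}
If $k=\omega$, take $i=i_\chi$ for the only side and use Lemma~\ref{glue}(b). If $k<\omega$, then by Lemma~\ref{glue}(a) it suffices that every coloring of the $r$-leaf shapes with root label $i$ extend to a side in $\Sigma$. If each $i$ had a counterexample $\theta_i$, the side $\chi=\bigcup_{i<k}\theta_i$ would contradict the choice of $\theta_{i_\chi}$. So a suitable $i$ exists.

\smallskip\noindent\textbf{An array.}
We attach a nonempty finite set $B(\vec m)\subseteq Y$ to each index $\vec m=(m_0,\dots,m_l)$. Let $P$ be the union of the sets attached to the proper initial segments of $\vec m$, and let $Y_0$ be the part of $Y$ above $P\cup\{m_l\}$. Call a finite $C\subseteq Y_0$ \emph{saturated} if, for all $\chi\in\Sigma$ and all $F\subseteq P$ that $\chi$-fit $C$, there is a $\chi$-good $\rho\subseteq C$ with $\Phi_\chi^{\sigma_\chi\cup F\cup\rho}(\vec m)\downarrow$. Let $B(\vec m)$ be the first nonempty finite $B\subseteq Y_0$ such that every system on $B$ with $N(|P|)$ colors is canonical on some saturated subset of $B$.

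We claim that such a $B$ exists. If not, then by compactness the systems on $Y_0$ with $N(|P|)$ colors that are canonical on no saturated set form a nonempty $\Pi^0_1(A\oplus Y)$ class. By Lemma~\ref{basis}, it has a member $g$ with $A\oplus Y\oplus g$ weak. By the induction hypothesis, $g$ is canonical on a reservoir $Y'\subseteq Y_0$. Thus no initial segment of $Y'$ is saturated.

There are finitely many pairs $(\chi,F)$, so one of them witnesses this for infinitely many initial segments. Then $F$ $\chi$-fits $Y'$, and $\Phi_\chi^{\sigma_\chi\cup F\cup\rho}(\vec m)\uparrow$ for all $\chi$-good $\rho\subseteq Y'$. So $(\sigma_\chi\cup F,Y')$ satisfies its requirement by (2), contrary to our assumption. This proves the claim.

\smallskip\noindent\textbf{The extension.}
The array $E(\vec m)=(m_l,\max B(\vec m)]$ is computable from $A\oplus Y$, so it meets $\Hc_i^S$ at some $(m_0,\dots,m_{d-1})$. Put $B_l=B(m_0,\dots,m_l)$ for $l<d$. Since $B_l\subseteq E(m_0,\dots,m_l)$, there is a tail $B_d$ of $Y$ such that $B_0,\dots,B_{d-1}$ form an $i$-split with every finite subset of $B_d$.

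By the induction hypothesis, choose a reservoir $C_d\subseteq B_d$ on which $g_d$ is canonical. Then, for $l=d-1,\dots,0$ in turn, use the definition of $B_l$ to choose a saturated $C_l\subseteq B_l$ on which $g_l$ is canonical. Let $\chi\in\Sigma$ be given by $(*)$.

We now choose $\chi$-good sets $\rho_l\subseteq C_l$ for $l=0,\dots,d-1$. By $(*)$, the set $\rho_0\cup\dots\cup\rho_{l-1}$ $\chi$-fits $C_l$. So saturation provides $\rho_l$ such that
\[
\Phi_\chi^{\sigma_\chi\cup\rho_0\cup\dots\cup\rho_l}(m_0,\dots,m_l)\downarrow .
\]
This value is a subset of $(m_l,\max B_l]=E(m_0,\dots,m_l)$. Hence the $d$ values form a member of $\Hc_i^S$. By $(*)$ again, $(\sigma_\chi\cup\rho_0\cup\dots\cup\rho_{d-1},C_d)$ is an extension of $(\sigma_\chi,Y)$. It satisfies $(i_\chi,\Phi_\chi)$ by (1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{canon}]
Call a condition \emph{stuck} if some requirement is satisfied by none of its extensions. Suppose that for each side $\chi$ and each reservoir $Y$, the $\chi$-condition $(\emptyset,Y)$ has a stuck extension. Going through the sides and shrinking the reservoir each time, we obtain stuck conditions with a common reservoir, one on each side. This contradicts Lemma~\ref{diag}.

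So for some $\chi$ and $Y$, no extension of the $\chi$-condition $(\emptyset,Y)$ is stuck. Take a sequence of successive extensions in which every requirement gets satisfied, and let $H$ be the union of their first components. All finite subsets of $H$ are $\chi$-good, so $f$ is canonical on $H$.

To see that $H$ is infinite, fix $n$ and consider the operator which returns $\emptyset$ if $F$ has an element above $n$, and $\uparrow$ otherwise. Clause (2) is impossible for it, since singletons are good. So (1) holds, and $H$ has an element above $n$.

Finally, if $\Phi^H$ is an array, then (2) holds for $\Phi$ at no condition of the sequence. Hence $\Phi^H$ meets every $\Hc_i^S$ by (1), and $A\oplus H$ is weak.
\end{proof}

\section{Unavoidable patterns}\label{s4}

We now prove that separable patterns cannot be avoided. The first step is to find copies of every shape, with labels that may depend on the elements already chosen.

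\begin{lemma}\label{copies}
Let $H$ be infinite with $S\oplus H$ weak, and let $T$ be a shape. Let $\lambda$ be a computable map assigning a label $\lambda(v,\vec y)<k$ to each inner node $v$ of $T$ and each finite sequence $\vec y$ of integers. Then there are $x_0<\dots<x_{|T|-1}$ in $H$ whose shape is $T$ with each inner node $v$ relabeled by $\lambda(v,(x_j)_{j<\min v})$.

In particular, $T=S(F)$ for some $F\subseteq H$.
\end{lemma}

\begin{proof}
Let $v$ be a node and $\vec y$ a sequence of length $\min v$. A \emph{copy of $v$ over $\vec y$} is a set $F\subseteq H$ such that $S(F)$ is the subtree at $v$, with each inner node $w$ relabeled by $\lambda(w,\vec z)$. Here $\vec z$ consists of the first $\min w$ terms of $\vec y$ followed by $F$. This property of $F$ is decidable from $S\oplus H$.

We show by induction on $v$ that for all $\vec y$ and $n$, there is a copy of $v$ over $\vec y$ above $n$. This is clear for leaves. Let $v$ be an inner node with children $v_0,\dots,v_d$, where the only copy of an empty slot is $\emptyset$. For $l<d$, let $E(m_0,\dots,m_l)$ be the first copy of $v_l$ above $\max(n,m_l)$ over the concatenation of
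\[
\vec y,\ E(m_0),\ \dots,\ E(m_0,\dots,m_{l-1}).
\]
This array is $S\oplus H$-computable, so it meets $\Hc_i^S$ for $i=\lambda(v,\vec y)$, say in $(E_0,\dots,E_{d-1})$. Take a sufficiently distant copy $E_d$ of $v_d$ over the concatenation of $\vec y,E_0,\dots,E_{d-1}$. Then $(E_0,\dots,E_d)$ is an $i$-split, and its union is the required copy of $v$.
\end{proof}

\begin{theorem}\label{lower}
Let $p$ be a $(d,k)$-separable pattern of arity $r\ge2$ with $c$ colors. There is an $S$-computable $f:[\N]^r\to c$ for which $p$ is realized in every infinite $H$ such that $S\oplus H$ is weak.
\end{theorem}

\begin{proof}
Let $T$ witness that $p$ is separable. If $k<\omega$, choose $\chi$ with $p(s)=\chi(T\uh s)$ for all $s$, put $f(s)=\chi(S(s))$, and apply Lemma~\ref{copies}.

Suppose $k=\omega$, and let $\lambda(v,\vec y)$ be a code for the pair $(v,\vec y)$. We define $f$ on $s=\{z_1<\dots<z_r\}$ by decoding the labels of $S(s)$. Let $j$ be greatest such that $z_j$ is the least leaf of an inner node of $S(s)$. Let $w$ be the lowest such node, and let $(v,\vec y)$ be its label.
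\begin{itemize}
\item For $t<j$, let $n_t$ be the position of $z_t$ in $\vec y$, counted from 0.
\item For $t\ge j$, the label of the parent of $z_t$ names a node of $T$, and the slot of $z_t$ selects a child $u_t$ of that node. Let $n_t=\min u_t$.
\end{itemize}
Put $f(s)=p(\{n_1,\dots,n_r\})$, or $f(s)=0$ if any of these steps is undefined.

Let $x_0<\dots<x_{|T|-1}$ in $H$ be given by Lemma~\ref{copies}, and suppose $z_t=x_{e_t}$ for each $t$. We must show that $f(s)=p(\{e_1,\dots,e_r\})$. For $t<j$, the leaf $z_t$ is to the left of $w$. So $e_t<\min v$, and $n_t=e_t$.

For $t\ge j$, the node $u_t$ contains $e_t$ and $n_t$, and no $e_{t'}$ with $t'\ne t$. These nodes are thus pairwise disjoint. Replace $e_t$ by $n_t$ for $t=j,\dots,r$ in turn. No replacement changes the restriction of $T$ to the tuple. By the choice of $j$, every node containing two terms after the $t$-th contains a term of rank at most $j$, and hence contains the $t$-th. So, if $n_t\neq e_t$, these two leaves are twins in the restriction of $T$ to the current tuple together with $n_t$. Therefore no replacement changes the value of $p$, as required.
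\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Suppose that $W$ contains no $(d,k)$-separable pattern. Let the families $\Hc_i$ be $Z$-hyperimmune and let $f\le_T Z$. Take $S$ from Proposition~\ref{scaffold}, and apply Theorem~\ref{canon} with $A=Z\oplus S$. The resulting set $H$ realizes only separable patterns, so it is a solution. Each $\Hc_i$ contains $\Hc_i^S$, so it is $Z\oplus H$-hyperimmune.

Conversely, suppose that some $p\in W$ is $(d,k)$-separable. Apply Proposition~\ref{scaffold} with $Z=\emptyset$, taking each $\Hc_i$ to be the family of all $d$-tuples. The families $\Hc_i^S$ are $S$-hyperimmune. The $S$-computable instance of Theorem~\ref{lower} has no solution $H$ for which they are all $S\oplus H$-hyperimmune.
\end{proof}

\begin{remark}
For $k<\omega$, the proof also handles restrictions on the instances, such as transitivity. For a side $\chi$, let $\mathcal C_\chi$ be the set of patterns $s\mapsto\chi(T\uh s)$, where $T$ is any shape. If $f=\chi\circ S$ on an infinite $H$ with $S\oplus H$ weak, then by Lemma~\ref{copies} the patterns realized in $H$ are exactly those of $\mathcal C_\chi$. Hence the restriction of $\RT^r_c(W)$ to colorings realizing no member of a set $V$ preserves $k$ $d$-dimensional hyperimmunities if and only if every $\mathcal C_\chi$ disjoint from $V$ is disjoint from $W$.
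\end{remark}

\section{Pairs, triples and thin sets}\label{s5}

For pairs, separability is the classical decomposition of a graph by substitution.

\begin{proof}[Proof of Corollary~\ref{pairs}]
Let $k<\omega$. A shape with two leaves is given by a label $i$ and two slots $j<j'$. So a coloring of these shapes amounts to $k$ patterns $q_i$ of size $d+1$. Say that $T$ \emph{generates} $p$ from the $q_i$ if $p(x,y)=q_i(j,j')$ whenever the lowest node containing $x<y$ has label $i$ and has $x,y$ in its slots $j,j'$. Then $p$ is $(d,k)$-separable exactly when some shape generates it from some $q_0,\dots,q_{k-1}$.

If $T$ generates $p$, then restrictions of $T$ generate the sub-patterns of $p$, and all nodes are modules. For a prime sub-pattern, the children of the root must therefore be leaves. So it is a sub-pattern of some $q_i$.

Conversely, suppose that each prime sub-pattern of $p$ is a sub-pattern of some $q_i$. We find $T$ by induction on $|p|$. If $|p|=1$, take $T=\bullet$. If $p$ is prime, one inner node suffices. Otherwise, let $M$ be a proper module with at least two elements. Take a shape generating the sub-pattern in which $M$ is reduced to one vertex, and replace that leaf by a shape generating $p$ on $M$. Main Theorem~\ref{main} now gives the first assertion.

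For pairs, the condition on twins says that all nodes of $T$ are modules. By giving distinct labels to the inner nodes, we see that $p$ is $(d,\omega)$-separable if and only if it is $(d,k)$-separable for some finite $k$. By the above, this means that its prime sub-patterns have size at most $d+1$.
\end{proof}

With two colors, the prime patterns of size 3 are the two non-transitive ones. The three characterizations of~\cite{MP} thus take the following form. The statement $\RT^2_2(p)$ preserves:
\begin{itemize}
\item $\omega$ hyperimmunities if and only if $p$ has a prime sub-pattern of size at least 3;
\item $\omega$ 2-dimensional hyperimmunities if and only if $p$ has a prime sub-pattern of size at least 4;
\item one 2-dimensional hyperimmunity if and only if $p$ has a prime sub-pattern of size at least 4, or contains both non-transitive patterns of size 3.
\end{itemize}

Higher dimensions give new separations. For $\ell\ge3$, let $\pi_\ell:[\ell]^2\to2$ be the path, defined for $x<y$ by $\pi_\ell(x,y)=1$ if and only if $y=x+1$.

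\begin{corollary}\label{chain}
If $|q|<\ell$, then $\RT^2_2(\pi_\ell)$ does not imply $\RT^2_2(q)$ over $\omega$-models. Hence the statements $\RT^2_2(\pi_\ell)$ form a strictly decreasing sequence, starting at $\EM$, with no lower bound of the form $\RT^2_2(q)$.
\end{corollary}

\begin{proof}
The pattern $\pi_\ell$ is prime, since a vertex just outside an interval has color 1 with only one vertex of that interval. By Corollary~\ref{pairs}, $\RT^2_2(\pi_\ell)$ preserves $\omega$ hyperimmunities of dimension $\ell-2$, while $\RT^2_2(q)$ does not. The sequence is decreasing because $\pi_\ell$ is a sub-pattern of $\pi_{\ell+1}$. Applying $\RT^2_2(\pi_3)$ to $f$ and then to $1-f$ shows that it is equivalent to $\EM$.
\end{proof}

For a single pattern of arity 2, preservation for all finite $k$ is equivalent to preservation for $k=\omega$. This fails for triples.

\begin{example}\label{ex}
Let $p:[5]^3\to2$ take the value 1 exactly on $013$, $014$ and $134$. For the binary tree $(((0,1),2),(3,4))$, the condition on twins asks that $p$ be constant on $\{013,014\}$ and on $\{023,024,123,124\}$. So $p$ is $(1,\omega)$-separable.

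Suppose that $p(s)$ depends only on $T\uh s$, for some $(1,k)$-shape $T$. If $x,x'$ belong to a node disjoint from a pair $a$, then $p(a\cup\{x\})=p(a\cup\{x'\})$. The inequalities
\[
p(034)\ne p(134),\qquad p(014)\ne p(024),\qquad p(012)\ne p(013)
\]
therefore exclude every node of size 2 or 3 other than $\{3,4\}$. But a binary tree with five leaves has at least two nodes of size 2 or 3. Thus $\RT^3_2(p)$ preserves $k$ hyperimmunities for every finite $k$, but not $\omega$ hyperimmunities.
\end{example}

\begin{proof}[Proof of Corollary~\ref{thin}]
Let $n_r$ be the number of shapes with $r$ leaves. A finite coloring takes at most $n_r$ values on a canonical set. So Proposition~\ref{scaffold} and Theorem~\ref{canon} give preservation for $\ell\ge n_r$. By Lemma~\ref{copies}, the coloring $s\mapsto S(s)$ takes all $n_r$ values on every infinite $H$ with $S\oplus H$ weak. So preservation fails for $\ell<n_r$.

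The series $G=\sum_r n_rx^r$ satisfies
\[
G=x+k\big((1+G)^{d+1}-1-(d+1)G\big).
\]
For $d=1$ this is $G=x+kG^2$, which gives the stated formula.
\end{proof}

For instance, the thresholds for one 2-dimensional hyperimmunity are $3$, $19$ and $150$ in arities $2$, $3$ and $4$.

\section{The Erd\H{o}s--Moser theorem and permutations}\label{s6}

The permutation $1302$ is prime. By Corollary~\ref{pairs}, $\RT^2_2(1302)$ has every preservation property considered so far that $\EM$ has. Main Theorem~\ref{mainEM} therefore needs a finer invariant.

We use the Ramsey property of permutations, proved by B\"ottcher and Foniok~\cite{BF} and independently by Soki\'c. It says that for all permutations $a,q$, there is a permutation $q'$ such that every 2-coloring of the copies of $a$ in $q'$ is constant within some copy of $q$. Apply it to the two permutations of size 2 in turn. On the resulting copy of $q$, a given 2-coloring of pairs equals $q$, equals $1-q$, or is constant. Hence:
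\begin{quote}
$(\dagger)$ For every transitive pattern $q$, there is a transitive pattern $q'$ such that every 2-coloring of the pairs of $q'$ is transitive on some copy of $q$.
\end{quote}

In this section, indices have arbitrary positive length, and arrays may be partial.

\begin{definition}
Let $\gamma:[\N]^2\to2$, let $q$ be a transitive pattern of size $n+1$, and let $E$ be a partial array. A \emph{$q$-play against $E$} is a sequence $(m_0,\dots,m_{j-1})$, with $0\le j\le n$, such that:
\begin{enumerate}
\item[(a)] the sets $E_l=E(m_0,\dots,m_l)$, $l<j$, are defined and, for some tail $E_j$ of $\N$, we have $E_0<\dots<E_j$ and $\gamma(x,y)=q(l,l')$ whenever $l<l'\le j$, $x\in E_l$ and $y\in E_{l'}$;
\item[(b)] either $j=n$, or $E(m_0,\dots,m_{j-1},m)$ is undefined for some $m$.
\end{enumerate}
An oracle $A\ge_T\gamma$ is \emph{tame} if, for every transitive $q$, there is a $q$-play against every partial $A$-computable array.
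\end{definition}

\begin{lemma}\label{gamma}
There is a transitive coloring $\gamma$ which is itself tame.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{scaffold}, with transitive patterns in place of shapes and the same convention on convergence. Let $T*U$ be $T$ with its last vertex replaced by a module carrying $U$. Let $q[U_0,\dots,U_l]$ be obtained from the first $l+1$ vertices of $q$ by replacing each vertex $t$ with a module carrying $U_t$. These are lexicographic sums of linear orders, so they preserve transitivity.

Fix $T$, a transitive $q$ of size $n+1$, and a functional $\Phi$. Suppose that $U_t$ and $m_t$ are chosen for $t<l$. Put $T'=T*q[U_0,\dots,U_{l-1},\bullet]$ and $m_l=|T'|-1$. If $l<n$ and $\Phi$ converges on $(m_0,\dots,m_l)$ with some oracle $T*q[U_0,\dots,U_{l-1},U]$, let $U_l=U$ and continue. The output then consists of vertices of $U_l$.

Otherwise, stop and pass to $T'$. All extensions of $T'$ have the form $T*q[U_0,\dots,U_{l-1},U]$, so $(m_0,\dots,m_{l-1})$ will be a $q$-play against $\Phi^\gamma$. Doing this for all $q$ and $\Phi$ along a sequence of proper extensions yields $\gamma$.
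\end{proof}

We fix such a coloring $\gamma$.

\begin{lemma}\label{tamebasis}
If $A$ is tame, every nonempty $\Pi^0_1(A)$ class in Cantor space has a member $h$ such that $A\oplus h$ is tame.
\end{lemma}

\begin{proof}
We force with nonempty $\Pi^0_1(A)$ subclasses. Fix such a class $\mathcal D$, a transitive $q$ and a functional $\Phi$. Outputs of $\Phi$ that are not finite sets above $m_l$ count as divergence. To compute $E(\vec m)$, search for a level of a tree defining $\mathcal D$ at which all strings make $\Phi$ converge on $\vec m$, and return the union of their outputs. By compactness, $E(\vec m)$ is undefined exactly when $\Phi^{A\oplus h}(\vec m)$ diverges for some $h\in\mathcal D$.

Take a $q$-play against $E$. If it has full length, it is a $q$-play against $\Phi^{A\oplus h}$ for every $h\in\mathcal D$. Otherwise, the same is true on the nonempty $\Pi^0_1(A)$ subclass where $\Phi^{A\oplus h}$ diverges on the index given by (b).
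\end{proof}

\begin{lemma}\label{tameEM}
If $A$ is tame and $f:[\N]^2\to2$ is $A$-computable, then $f$ is transitive on some infinite $H$ such that $A\oplus H$ is tame.
\end{lemma}

\begin{proof}
We use the conditions of Definition~\ref{cond} with a single side. A finite set is now \emph{good} if $f$ is transitive on it, and a \emph{reservoir} is an infinite $Y$ with $A\oplus Y$ tame. A singleton $\{x\}$ fits any set above $x$ on which $f(x,\cdot)$ is constant, so generic sets are infinite. Given a condition $(\sigma,Y)$, a transitive $q$ of size $n+1$ and an operator $\Phi$, it remains to find an extension which ensures a $q$-play against $\Phi^H$.

Take $q'$ from $(\dagger)$, of size $N$, and add a last vertex to obtain a transitive pattern $q''$. For indices $\vec m=(m_0,\dots,m_l)$ with $l<N$, we define partial maps $B$ and $E$, with $E(\vec m)=(m_l,\max B(\vec m)]$. Let $B_t,E_t$ ($t<l$) be their values on the proper initial segments of $\vec m$. Let $P=\bigcup_{t<l}B_t$, and let $Y_0$ be the part of $Y$ above $P\cup\{m_l\}$.

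An \emph{attempt} consists of a set $F\subseteq P$ and vertices $l_0<\dots<l_j=l$ of $q'$, with $j\le n$, which realize the first $j+1$ vertices of $q$ and satisfy
\[
\Phi^{\sigma\cup F}(m_{l_0},\dots,m_{l_t})\downarrow\ \subseteq E_{l_t}\qquad\text{for all }t<j.
\]
A nonempty finite $C\subseteq Y_0$ is \emph{saturated} if, for every attempt in which $F$ fits $C$, we have $j<n$ and $\Phi^{\sigma\cup F\cup\rho}(m_{l_0},\dots,m_{l_j})\downarrow$ for some good $\rho\subseteq C$. Let $B(\vec m)$ be the first finite $B\subseteq Y_0$, if any, such that every coloring of $B$ with $2^{|P|+N}$ colors is constant on a saturated subset.

The partial array $E$ is $A\oplus Y$-computable. Let $(m_0,\dots,m_{l-1})$ be a $q''$-play against it.

\smallskip\noindent\emph{Case 1: $l<N$.}
Then $E(m_0,\dots,m_l)$ is undefined for some $m_l$. By compactness and Lemma~\ref{tamebasis}, there is a finite coloring $h$ of $Y_0$, constant on no saturated set, such that $A\oplus Y\oplus h$ is tame. Let $Y'$ be an infinite color class. A single attempt witnesses non-saturation for infinitely many initial segments of $Y'$. For this attempt, $F$ fits $Y'$, and either $j=n$ or $\Phi^{\sigma\cup F\cup\rho}(m_{l_0},\dots,m_{l_j})\uparrow$ for all good $\rho\subseteq Y'$.

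The values of $\Phi^{\sigma\cup F}$ in the attempt lie in $E_{l_0},\dots,E_{l_{j-1}}$, and the tail of the $q''$-play occupies position $l=l_j$. So their $\gamma$-colors with each other and with the tail are those prescribed by $q$. Hence $(\sigma\cup F,Y')$ ensures that $(m_{l_0},\dots,m_{l_{j-1}})$ is a $q$-play against $\Phi^H$.

\smallskip\noindent\emph{Case 2: $l=N$.}
We show that this is impossible. For $t=N-1,\dots,0$ in turn, choose a saturated $C_t\subseteq B_t$ whose elements all have the same $f$-color with each given element of $B_0\cup\dots\cup B_{t-1}$, and with each given $C_{t'}$, $t'>t$. This involves at most $2^{|B_0\cup\dots\cup B_{t-1}|+N}$ colors. Then $f$ is constant between any two of the $C_t$, and so induces a 2-coloring of the pairs of $q'$.

By $(\dagger)$, the induced coloring is transitive on a copy $l_0<\dots<l_n$ of $q$. Every union of good subsets of $C_{l_0},\dots,C_{l_n}$ is then good. Start from the attempt $(\emptyset;l_0)$. Saturation successively provides good sets $\rho_t\subseteq C_{l_t}$, for $t<n$, such that $(\rho_0\cup\dots\cup\rho_t;l_0,\dots,l_{t+1})$ is an attempt whose first component fits $C_{l_{t+1}}$. The last of these attempts has $j=n$, contradicting the saturation of $C_{l_n}$.
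\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mainEM}]
If $p$ is not transitive, every solution to $\EM$ is a solution to $\RT^2_2(p)$.

For the converse, start with $\gamma$ and iterate Lemma~\ref{tameEM}. This gives an $\omega$-model of $\EM$ containing $\gamma$, in which every set is computable from a tame oracle. Let $H$ be an infinite set in the model, and let $p$ be transitive. Consider the total array $\vec m\mapsto\{\min(H\cap(m_l,\infty))\}$. A $p$-play against it must have full length. Its $|p|-1$ singletons, together with a large element of $H$, realize $p$ for $\gamma$. So the instance $\gamma$ of $\RT^2_2(p)$ has no solution in the model.
\end{proof}

Together with Corollary~\ref{pairs} for $d=2$, this shows that $\EM$ and $\RT^2_2(1302)$ are incomparable over $\omega$-models.

\end{document}
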